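\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\title{Phases Against Ghost Pulses:\\
Capacity Laws and Codes of Rate Approaching One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $q$-ary ghost-pulse constraint of Kashyap, Siegel, and Vardy, each
light pulse is given one of $q-1$ phases. Three pulses of equal phase, in
slots $k,l,m$ at most $t$ apart, are permitted only if slot $k+l-m$ also
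holds a pulse. The receiver cannot see the phases. We study how the capacity
$H_q(t)$ depends on the number of phases as the memory $t$ grows. For fixed
$q$, we show that it has order $(\log t)/t$, with a constant that is at least
exponential and at most factorial in $q$. In the ternary case,
$H_3(t)=2H_2(t)+O(1/t)$. The upper bounds rest on a structure theorem: when
the memory is unbounded, the pulses form at most $2^{q-1}(q-1)!$ arithmetic
progressions. We then let $q$ grow. Near $q=\log t$, the capacity jumps from
$t^{-1+o(1)}$ to $t^{-1/2+o(1)}$, and it keeps the latter exponent for as long
as $q=t^{o(1)}$. The codes that attain this exponent come from a new family
of nearly extremal Sidon sets, built on algebraic curves. Finally, the
capacity tends to zero if $q=o(\sqrt t)$, but tends to \emph{one} if
$q\ge t^{3/4+\eps}$.
\end{abstract}

\begin{IEEEkeywords}
Capacity of constrained systems, ghost-pulse constraint, optical
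communication, phase modulation, Ramsey theory, Sidon sets.
\end{IEEEkeywords}

\section{Introduction}

\noindent
An optical transmitter controls the phase of every pulse, although a
direct-detection receiver measures only intensity. Phase then carries no
data, but it can be spent on protecting the data from nonlinear effects in
the fiber. In this paper, we ask how much rate a given number of phases can
buy, in the model of four-wave mixing introduced by Kashyap, Siegel, and
Vardy~\cite{KSV1}.

\subsection{Background on the Ghost-Pulse Constraint}

\noindent
Mixing among pulses in slots $k,l,m$ deposits energy in slot $k+l-m$. If that
slot is meant to be dark, a \emph{ghost pulse} appears. In the model
of~\cite{KSV1}, each pulse has one of $q-1$ phases, and a triple is harmful
when its pulses share a phase and lie within $t$ slots of one another. A
binary sequence may be sent if phases can be assigned so that no harmful
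triple points at a dark slot. The exponential growth rate of the number of
such binary sequences is the capacity $H_q(t)$.

The obvious use of phases is interleaving, in which slots congruent modulo
$q-1$ share a phase. For large $t$, this multiplies the single-phase rate by
about $q-1$. It keeps the rate away from zero only if $q$ grows linearly with
$t$. We will see that interleaving is asymptotically optimal for two phases,
and very far from optimal for many.

\subsection{Related Work}

\noindent
The case $q=2$ is solved in~\cite{KSV1}, where it is also shown that
$H_3(1)=1$ and $H_3(2)\approx0.96$. The authors conjecture that $H_q(t)\to0$
for every fixed $q$. They also express the hope that $H_3(t)$ decays slowly
enough to yield efficient codes. In the companion paper~\cite{KSV2}, they use
Ramsey theory to prove that the support of a bi-infinite sequence obeying the
constraint with unbounded memory consists of a periodic set and a set of
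density zero, with sharper results for $q\le3$. We know of no published
estimate for the decay of $H_q(t)$ when $q\ge3$, and of no study of
growing~$q$.

Our proofs borrow several ideas. The structure theorem eliminates colors one
at a time, as in Schur's theorem~\cite{Schur}, and contains an argument of
Fine--Wilf type~\cite{FW}. The exponential lower bound uses the acute sets of
Erd\H{o}s and F\"uredi~\cite{EF}. Our Sidon sets descend from the parabola of
Erd\H{o}s and Tur\'an~\cite{ET}. They combine multiplication by evaluation on
curves~\cite{CC} with the use of traces in Reed--Solomon repair~\cite{GW} and
fractional decoding~\cite{TYB,CMS}. The codes of rate approaching one pair
Behrend's convexity argument~\cite{Behrend} with concentration of measure, as
Alon, Moitra, and Sudakov~\cite{AMS} did for induced matchings; see
also~\cite{Pratt} for a related use of product constructions.

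\subsection{A Bounded Number of Phases}

\noindent
In Section~\ref{sec:fixed}, we show that with unbounded memory the pulses of
any permitted sequence form at most $2^{q-1}(q-1)!$ arithmetic progressions.
Hence there are only polynomially many such sequences of each length.
Together with a construction, this gives, for fixed $q\ge3$ and $t\to\infty$,
\begin{equation}\label{eq:intro1}
\Bigl\lfloor\tfrac12\bigl(\tfrac{2}{\sqrt3}\bigr)^{q-2}\Bigr\rfloor-o(1)
\le\frac{t\,H_q(t)}{\log t}\le 2^q(q-1)!\,.
\end{equation}
The order of magnitude is $(\log t)/t$ for every fixed $q$, which in
particular confirms the conjecture of~\cite{KSV1}. The gain over a single
phase, however, is at least exponential in $q$. In the ternary case, we
obtain the sharp estimate
\begin{equation}\label{eq:intro2}
H_3(t)=2H_2(t)+O(1/t).
\end{equation}
Thus phase shifts by $\pi$ asymptotically double the rate, and do no more.

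\subsection{A Growing Number of Phases}

\noindent
Our main constructions appear in Section~\ref{sec:growing}, where $q$ grows
with $t$. Table~\ref{tab} displays the resulting picture. The exponent of the
capacity jumps from $-1$ to $-1/2$ at about $\log t$ phases. It then stays at
$-1/2$ until $q$ becomes a power of $t$. With $t^{3/4+\eps}$ phases, a
polynomially small fraction of the number needed by interleaving, the
constraint costs asymptotically nothing.

\begin{table}[ht]
\centering
\caption{The capacity $H_q(t)$ as $t\to\infty$}
\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||c|c||}
\hline\hline
Alphabet size $q$ & Capacity $H_q(t)$\\ \hline
fixed & $\Theta((\log t)/t)$\\
$o(\log t/\log\log t)$ & $t^{-1+o(1)}$\\
$\omega(\log t)$ and $t^{o(1)}$ & $t^{-1/2+o(1)}$\\
$o(\sqrt t)$ & $o(1)$\\
at least $t^{3/4+\eps}$ & $1-o(1)$\\
\hline\hline
\end{tabular}
\end{table}

\noindent{\bf Remark.}
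These results concern the combinatorial model for large $t$. They do not
evaluate $H_3(t)$ in the range $10\le t\le12$ singled out in~\cite{KSV1}, and
we have not tested the codes on a physical channel.

\section{Definitions and Preliminary Results}

\noindent
We write $[a,b]$ for the set of integers from $a$ to $b$, and $[n]$ for
$[1,n]$. The diameter of a finite set $X\subset\Z$ is
$\diam X=\max X-\min X$. Logarithms are to the base two unless indicated
otherwise. A binary sequence of length $n$ is identified with its support
$S\subseteq[n]$. Phases are called \emph{colors}, and their number is always
$r=q-1$.

\begin{definition}
A coloring of $S\subseteq[n]$ is \emph{$t$-admissible} if, whenever
$x,y,z\in S$ (repetitions allowed) have the same color and
$\diam\{x,y,z\}\le t$, the integer $x+y-z$ lies in $S$ or outside $[n]$. It
is \emph{admissible} if this holds with no restriction on the diameter. The
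sets that have such colorings with at most $r$ colors form the families
$\cB_{q;t}(n)$ and $\cB_q(n)$, respectively.
\end{definition}

\begin{definition}
The \emph{capacity} is $H_q(t)=\lim_{n\to\infty}\frac1n\log|\cB_{q;t}(n)|$.
\end{definition}

By subadditivity, the limit exists and equals the infimum over
$n$~\cite[Sec.~II]{KSV1}. Since $\cB_{q;t}(t)=\cB_q(t)$, we have
\begin{equation}\label{eq:window}
H_q(t)\le\tfrac1t\log|\cB_q(t)|.
\end{equation}
Clearly, $H_q(t)$ is nondecreasing in $q$.

Let $\cS_t(n)$ be the family of subsets of $[n]$ in which distinct elements
differ by more than $t$. By~\cite[Cor.~6]{KSV1}, this family has growth rate
$H_2(t)=\log\rho$, where $\rho>1$ satisfies $\rho^t(\rho-1)=1$. We
accordingly set $H_2(0)=1$. The equation for $\rho$ gives
$\rho-1\sim(\ln t)/t$, and so
\begin{equation}\label{eq:H2}
t\,H_2(t)=-\log(\rho-1)=\log t-\log\ln t+o(1).
\end{equation}

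All our codes have the same form. Some residue classes are permanently lit
and absorb the ghost pulses, while others carry data.

\begin{definition}
A \emph{template modulo $M$} consists of disjoint sets $R,W\subseteq\Z_M$ and
a coloring of $R\cup W$ with the following property. If $x,y,z$ have the same
color, then either $x+y-z\in R$, or else $x,y,z\in W$ and $z\in\{x,y\}$.
\end{definition}

\begin{lemma}\label{lem:lift}
A template modulo $M$ with at most $r$ colors gives
\[
H_q(t)\ge\frac{|W|}{M}\,H_2\bigl(\lfloor t/M\rfloor\bigr).
\]
In particular, $H_q(t)\ge|W|/M$ if $M>t$.
\end{lemma}

\begin{IEEEproof}
Put into $S$ every integer of $[n]$ whose residue is in $R$. From each
residue class in $W$, add an arbitrary subset whose distinct elements differ
by more than $t$. Each of these $|W|$ subsets can be chosen in at least
$|\cS_{\lfloor t/M\rfloor}(\lfloor n/M\rfloor)|$ ways.

Color $S$ according to residues, and take a monochromatic triple $x,y,z$ of
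diameter at most $t$. If the residue of $x+y-z$ is in $R$, the constraint
holds. Otherwise $z$ is congruent to $x$, say, and their common residue is in
$W$. The spacing forces $z=x$, so that $x+y-z=y\in S$.
\end{IEEEproof}

Interleaving corresponds to $M=r$, $R=\varnothing$, and $W=\Z_M$, with a
separate color for each residue. Thus
\begin{equation}\label{eq:inter}
H_q(t)\ge H_2\bigl(\lfloor t/r\rfloor\bigr).
\end{equation}

We will often describe a residue $x$ modulo $b^d$ by its $d$ digits $x_i$ in
base $b$. If $x_i+y_i-z_i\in[0,b-1]$ at all positions $i$ below $j$, then no
carry reaches position $j$. In this case, digit $j$ of $x+y-z$ is
$x_j+y_j-z_j$ reduced modulo $b$.

\section{The Constraint With Boundedly Many Phases}
\label{sec:fixed}

\subsection{The Constraint With Unbounded Memory}

\noindent
By a \emph{progression} of an interval $I$, we mean a set $(a+d\Z)\cap I$,
where $d\ge0$ is called its \emph{step}. Note that a progression cannot stop
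short of the ends of $I$. The sets in $\cB_2(n)$ are exactly the progressions
of $[n]$~\cite[Thm.~3]{KSV1}. Here is the counterpart for arbitrary $q$.

\begin{theorem}\label{thm:structure}
Every $S\in\cB_q(n)$ is a union of at most $2^r r!$ progressions of $[n]$.
\end{theorem}

Fix an admissible coloring of $S$, with classes $A_1,\dots,A_r$. Call a
nonempty set $X\subseteq S$ a \emph{$j$-cluster} if $\diam X\le n/2$ and at
least $j$ color classes contain a translate of $X$. The \emph{hull} of $X$ is
the progression $(\min X+g\Z)\cap[n]$, where $g=\gcd(X-X)$.

\begin{lemma}\label{lem:split}
Let $X$ be a $j$-cluster whose hull is not contained in $S$. Then $j<r$, and
$X$ is a union of at most $2(r-j)$ sets, each of which is a $(j+1)$-cluster.
\end{lemma}

\begin{IEEEproof}
A singleton is its own hull, so $\Delta=\diam X\ge1$. Let $J$ be the set of
integers $d$ with $X+d\subseteq[n]$. This is an interval of
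$n-\Delta\ge\Delta$ integers. Call $d\in J$ \emph{good} if $X+d\subseteq S$,
and \emph{bad} otherwise. Then $0$ is good.

{\bf Claim 1:} There are a good $d$ and a bad $d'$ with $d'-d\in X-X$.
Suppose not. Since $\pm\Delta\in X-X$, goodness depends only on the residue
modulo $\Delta$. For $e\in X-\min X$, both $e$ and $e-\Delta$ belong to
$X-X$. If $d\in J$, then at least one of $d+e$ and $d+e-\Delta$ is in $J$,
because $|J|\ge\Delta$. So the good residues modulo $\Delta$ are closed under
addition of every such $e$, and every multiple of $g$ in $J$ is good. Now let
$y$ be in the hull. If $y\le n-\Delta$, then $y-\min X\in J$. Otherwise
$y>\Delta$ and $y-\max X\in J$. In both cases, $y$ lies in a good translate of
$X$. Hence the hull is contained in $S$, a contradiction.

Choose $j$ color classes that contain translates of $X$, and let $F$ be their
union. Every element of $X-X$ is a difference within each of these classes.
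Therefore
\begin{equation}\label{eq:F}
(F+X-X)\cap[n]\subseteq S.
\end{equation}

{\bf Claim 2:} For each $x\in X$, at least one of $x+d$ and $x+d'$ lies in
$S\setminus F$. We know that $x+d\in S$, so assume that $x+d\in F$. Then
$x+d'\in S$ by~\eqref{eq:F}. If $x+d'$ were in $F$, then \eqref{eq:F} would
give $X+d'\subseteq S$, whereas $d'$ is bad. This proves the claim.

By Claim 2, we have $j<r$, and $X$ is covered by the sets $X\cap(A_i-d)$ and
$X\cap(A_i-d')$, where $A_i$ runs over the other $r-j$ classes. Each of these
sets has a translate in $A_i$, as well as in the $j$ chosen classes. Those
that are nonempty are thus $(j+1)$-clusters.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:structure}]
Intersecting the color classes with the two halves of $[n]$ covers $S$ by at
most $2r$ sets that are $1$-clusters. Split by Lemma~\ref{lem:split} any
cluster whose hull is not contained in $S$, and repeat. The process ends with
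at most $2r\cdot2(r-1)\cdots2=2^rr!$ clusters, and $S$ is the union of their
hulls.
\end{IEEEproof}

\begin{corollary}\label{cor:upper}
For all $n,t\ge2$, we have $|\cB_q(n)|\le n^{2^q(q-1)!}$ and
\[
H_q(t)\le 2^q(q-1)!\,\frac{\log t}{t}.
\]
\end{corollary}

\begin{IEEEproof}
A progression with two or more elements is determined by the first two. So
$[n]$ has at most $1+n+\binom n2\le n^2$ progressions, counting the empty one.
Now apply Theorem~\ref{thm:structure} and~\eqref{eq:window}.
\end{IEEEproof}

\noindent{\bf Remark.}
The same proof works for bi-infinite sequences. Take $J=\Z$ and drop the
condition on the diameter; Claim~1 is then immediate. It follows that the set
of density zero in~\cite{KSV2} may be taken to be finite, with at most $2^rr!$
elements.

\subsection{The Gain From Additional Phases}

\noindent
By Corollary~\ref{cor:upper}, \eqref{eq:H2}, and~\eqref{eq:inter}, the
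capacity has order $(\log t)/t$ for each fixed $q$. We next show that the
constant really does grow rapidly with $q$. This completes the proof
of~\eqref{eq:intro1}.

\begin{theorem}\label{thm:exp}
For every fixed $q\ge3$,
\[
\liminf_{t\to\infty}\frac{t\,H_q(t)}{\log t}\ge
\Bigl\lfloor\tfrac12\bigl(\tfrac{2}{\sqrt3}\bigr)^{q-2}\Bigr\rfloor .
\]
\end{theorem}

\begin{IEEEproof}
Let $d=q-2$ and $M=3^d$, and write residues in base three. Let $R$ consist of
the residues that have a zero digit, colored by the position of the lowest
one. Erd\H{o}s and F\"uredi~\cite{EF} proved that there is a set
$W\subseteq\{1,2\}^d$ of size at least $\lfloor\frac12(2/\sqrt3)^d\rfloor$
in which all angles are acute. Equivalently, for all $x,y,z\in W$ with
$z\notin\{x,y\}$, there is a position $j$ where $x_j=y_j\ne z_j$. Give $W$ one
further color, for a total of $r$.

Consider a monochromatic triple, with $z\notin\{x,y\}$ if it lies in $W$.
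There is a position $j$ where $x_j+y_j-z_j\in\{0,3\}$ and below which all
digits of $x,y,z$ belong to $\{1,2\}$. Take the lowest such position. Below
it, we have $x_i+y_i-z_i\in\{1,2\}$, so no carry occurs and digit $j$ of
$x+y-z$ is zero. Thus $x+y-z\in R$, and we have a template. The theorem
follows from Lemma~\ref{lem:lift} and~\eqref{eq:H2}.
\end{IEEEproof}

\subsection{The Ternary Constraint}

\noindent
With only two phases, a permanently lit background cannot improve the leading
terms.

\begin{theorem}\label{thm:ternary}
As $t\to\infty$, we have $H_3(t)=2H_2(t)+O(1/t)$.
\end{theorem}

The lower bound follows from \eqref{eq:H2} and~\eqref{eq:inter}. For the upper
bound, let $t$ be large and $n>5t$. Fix $S\in\cB_{3;t}(n)$ and a
$t$-admissible coloring of $S$ with two colors. A \emph{window} is a set of
$t+1$ consecutive integers in $[n]$. By Theorem~\ref{thm:structure}, the part
of $S$ in any window is a union of at most eight progressions of that window.

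Call a residue class $a+d\Z$ with $d\ge1$ \emph{filled} if all its elements
in $[n]$ belong to $S$. We will use the following fact repeatedly.
\begin{quote}
{\bf F.} If $d\le t/5$ and $S$ contains five consecutive terms of $a+d\Z$,
then this class is filled.
\end{quote}
Indeed, every two-coloring of $[5]$ has a monochromatic solution of $i+j=k$.
So if $x\in[n]$ and $x+d,\dots,x+5d\in S$, then
$x=(x+id)+(x+jd)-(x+kd)\in S$. The same holds with $-d$ in place of $d$, and
we may iterate.

Choose $K_0$ so that every eight-coloring of the edges of the complete graph
on $K_0$ vertices has a monochromatic triangle. Put $K=5K_0$ and $L=5(K+1)$.
Let $P\subseteq\Z$ be the union of the filled classes of step at most $t/L$,
and let $P'\supseteq P$ be the union of those of step at most $t/5$. By {\bf
F}, each of the eight progressions in a window either lies in $P$ or has at
most $L$ terms. Hence
\begin{equation}\label{eq:sparse}
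|(S\setminus P)\cap I|\le8L\quad\text{for every window }I.
\end{equation}
Call a point $x\in S\setminus P'$ with $2t<x\le n-2t$ \emph{fresh} if it is
not of the form $y_1+y_2-y_3$ with
$y_1,y_2,y_3\in(S\setminus P)\cap[x-2t,x-1]$.

\begin{lemma}\label{lem:fresh}
No window contains three fresh points.
\end{lemma}

\begin{IEEEproof}
Suppose that $a<b<c$ are fresh points in $I=[a,a+t]$. If $x,y,z$ are chosen
from among them, have the same color, and satisfy $x,y<z$, then
\begin{equation}\label{eq:absorb}
x+y-z\in P.
\end{equation}
For $w=x+y-z$ belongs to $S\cap[z-2t,z-1]$, and $z=x+y-w$ is fresh. Two of
$a,b,c$ share a color, so \eqref{eq:absorb} with $x=y$ shows that
$P\ne\varnothing$.

{\bf Claim 1:} The color of a fresh point $x\in I$ occurs at most $K$ times
in $I$. Otherwise, there is a set $Y\subseteq I$ of $K_0$ points of this color
with $\diam Y\le t/5$. For $y<y'$ in $Y$, the point $x+y'-y$ belongs to $S$,
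and hence to one of the eight progressions of the window $[x,x+t]$. By the
choice of $K_0$, there are $y<y'<y''$ for which a single progression contains
$x+y'-y$, $x+y''-y'$, and $x+y''-y$. The sum of the first two minus the third
is $x$. So this progression contains $x$, and its step is at most $t/5$. By
{\bf F}, we get $x\in P'$, a contradiction.

As $P\ne\varnothing$, we have $|S\cap I|\ge L>2K$. Claim 1 now shows that
$a,b,c$ all have the same color, and that all but at most $K$ points of
$S\cap I$ have the other color. Let $U$ be the set of points of that other
color in $I$.

{\bf Claim 2:} $P$ is a single residue class. Let $\Gamma$ be the group
generated by $U-U$, and fix $u\in U$. A filled class $Q$ of step at most
$t/L$ has at least $5(K+1)$ terms in $I$. Some five consecutive terms
therefore lie in $U$, and so $Q\subseteq u+\Gamma$. Adding any $e\in U-U$ to
these terms gives five consecutive terms of $Q+e$ that belong to $S$. Hence
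$Q+e$ is filled. Thus $P\subseteq u+\Gamma$ and $P+\Gamma=P$, which means that
$P=u+\Gamma$.

By \eqref{eq:absorb} and Claim 2, the point
\[
a=(2a-b)+(a+b-c)-(2a-c)
\]
lies in $P$. This contradicts its freshness.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ternary}]
We count the sets $S$ by describing them. First specify $P$, $P'$, and the
first and last $2t$ positions of $S$. This takes at most $2t^2+4t$ bits.

Next, specify the fresh points. By Lemma~\ref{lem:fresh}, dealing them out
alternately produces two members of $\cS_t(n)$. So there are at most
$|\cS_t(n)|^2$ choices.

Finally, cut $[n]$ into blocks of length $t$, and describe the remaining
points of $S$ from left to right. By~\eqref{eq:sparse}, each block has at most
$8L$ of them. Each is of the form $y_1+y_2-y_3$, where the $y_i$ are already
known points of $S\setminus P$ in the same block or the two preceding blocks.
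There are at most $24L$ such points, so $O(1)$ bits per block suffice.
Altogether,
\[
|\cB_{3;t}(n)|\le2^{2t^2+4t+O(n/t)}\,|\cS_t(n)|^2,
\]
with an absolute implied constant. Now let $n\to\infty$.
\end{IEEEproof}

\section{The Constraint With Many Phases}
\label{sec:growing}

\subsection{An Upper Bound Linear in the Number of Phases}

\noindent
Corollary~\ref{cor:upper} says nothing once $q$ reaches $\log t$. The next
bound is elementary, but its exponent will turn out to be sharp. Recall that
a subset $T$ of an abelian group is a \emph{Sidon set} if $x,y,z,x+y-z\in T$
implies $z\in\{x,y\}$. Kohayakawa, Lee, R\"odl, and Samotij~\cite{KLRS} proved
that $[n]$ has at most $2^{c_0\sqrt n}$ Sidon subsets, for an absolute
constant $c_0$.

\begin{proposition}\label{prop:sidon}
For all $q$ and $t$, we have $H_q(t)\le c_0(q-1)/\sqrt t$.
\end{proposition}

\begin{IEEEproof}
Let $S\in\cB_q(n)$ have color classes $A_1,\dots,A_r$. Scan $A_i$ in
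increasing order, and add each element to a set $T_i$ unless it already lies
in $T_i+T_i-T_i$. In a nontrivial relation $x+y=z+w$, the largest term occurs
only once, and is thus of the excluded form. So $T_i$ is a Sidon set.
Moreover, $A_i\subseteq T_i+T_i-T_i$, and admissibility gives
\[
S=[n]\cap\bigcup_{i=1}^r(T_i+T_i-T_i).
\]
Hence $|\cB_q(n)|\le2^{c_0r\sqrt n}$, and \eqref{eq:window} applies.
\end{IEEEproof}

\subsection{Logarithmically Many Phases}

\noindent
We now show that $O(\log t)$ phases nearly attain the exponent in
Proposition~\ref{prop:sidon}.

\begin{theorem}\label{thm:log}
For every $\eps>0$, there is a constant $C$ such that
\[
H_q(t)\ge t^{-1/2-\eps}\quad\text{whenever $t\ge C$ and $q\ge C\log t$.}
\]
\end{theorem}

It is natural to take for $W$ a large Sidon set and to light its whole
complement. The difficulty lies in coloring the complement. An affine
subspace needs only one color, so we look for Sidon sets whose complements
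are unions of very few affine subspaces.

\begin{lemma}\label{lem:local}
Fix an integer $e\ge3$ and a prime $p>2e(e+4)+1$. For all sufficiently large
$d$, the space $\F_p^m$ with $m=(4e+6)d$ contains a Sidon set $A$ of size
\[
p^{(2e-2)d}=(p^m)^{\frac12-\frac5{4e+6}}
\]
whose complement is a union of at most $(e+4)p^{2e+2}d$ affine subspaces.
\end{lemma}

Besides the Riemann--Roch theorem, the proof uses three known facts about
function fields over $\F=\F_{p^2}$.
\begin{itemize}
\item[\bf A1.] For each prime $\ell\ne p$, the modular curve $X_0(\ell)$
provides a function field over $\F$ of genus at most $(\ell+1)/12$, with at
least $(p-1)(\ell+1)/12$ places of degree one~\cite{Ihara,TVZ}.
\item[\bf A2.] A function field of genus $g$ has a place of every degree at
least $4g+3$ \cite[Cor.~5.2.10]{Sti}.
\item[\bf A3.] A constant field extension of degree $e$ is cyclic and
unramified, and it preserves the genus. A place of degree $k$ has $\gcd(k,e)$
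extensions, each of degree $k/\gcd(k,e)$ \cite[Thm.~3.6.3, Lem.~5.1.9]{Sti}.
\end{itemize}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:local}]
For large $d$, there is a prime $\ell\ne p$ with
$d/(2e)\le(\ell+1)/12\le d/e$. Put $N=(e+4)d$. By {\bf A1}, there is a
function field $F/\F$ of genus $g\le d/e$ with distinct places
$P_\infty,P_1,\dots,P_N$ of degree one. Let $\K$ be the extension of $\F$ of
degree $e$, and let $F'=F\K$. Each of these places has a unique extension to
$F'$, with residue field $\K$, which we denote by the same symbol. We write
$\cL(\cdot)$ for Riemann--Roch spaces in $F'$.

By {\bf A2}, the field $F$ has a place $\mathfrak p$ of degree $e(d+1)$. By
{\bf A3}, it splits in $F'$ into $e$ distinct conjugate places of degree
$d+1$. Let $\mathfrak P$ be one of them. By Riemann--Roch, there is a function
\[
\theta\in\cL(2gP_\infty+\mathfrak P)\setminus\cL(2gP_\infty).
\]
It has a simple pole at $\mathfrak P$, and no other pole except possibly
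$P_\infty$. The space $\cL(dP_\infty)$ has dimension at least
$e(d+1-g)>(e-1)d$ over $\F$. Let $U$ be an $\F$-subspace of it of dimension
exactly $(e-1)d$. For $u,v\in U$ and $j\in[N]$, define
\[
B_j(u,v)=\Tr_{\K/\F}\bigl(\theta(P_j)\,u(P_j)\,v(P_j)\bigr).
\]

{\bf Claim:} If $u,v\in U$ are nonzero, then $B_j(u,v)\ne0$ for some $j$.
Since $\deg\mathfrak P>d$, neither $u$ nor $v$ vanishes at $\mathfrak P$. So
$\theta uv$ has a pole there. Its other conjugates over $F$ are regular at
$\mathfrak P$. Hence
\[
f=\Tr_{F'/F}(\theta uv)
\]
has a pole at $\mathfrak P$, and in particular $f\ne0$. The pole divisor of
$f$ in $F$ is at most $(2d+2g)P_\infty+\mathfrak p$. This divisor has degree
$2d+2g+e(d+1)$, which is less than $N$ for $d>e$. So $f(P_j)\ne0$ for some
$j$. Since $P_j$ is inert, $f(P_j)=B_j(u,v)$, and the claim follows.

Now identify $U\times\F^N$ with $\F_p^m$, and let
\[
A=\bigl\{(u,y)\ :\ y_j=B_j(u,u)\text{ for all }j\in[N]\bigr\}.
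\]
Then $|A|=|U|=p^{(2e-2)d}$. Take three points of $A$, with first components
$u_1,u_2,u_3$. The sum of the first two minus the third lies in $A$ if and
only if
\[
2B_j(u_1-u_3,\,u_2-u_3)=0\quad\text{for all }j.
\]
Since $p$ is odd, the claim forces $u_3\in\{u_1,u_2\}$. Thus $A$ is a Sidon
set.

Finally, the $j$-th equation defining $A$ involves only the value of the
linear map $(u,y)\mapsto(u(P_j),y_j)\in\K\times\F$. The points that violate it
therefore form a union of at most $p^{2e+2}$ affine subspaces.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:log}]
Choose $e$ and then $p$ as in Lemma~\ref{lem:local}, so large that
$5/(4e+6)+\log_p4<\eps$. Let $d$ be the least integer such that
$M=p^{(4e+6)d}>t$, and put $m=(4e+6)d$. Identify each residue modulo $M$ with
its vector of base-$p$ digits in $\F_p^m$. Let
\[
J=\bigl[\lceil(p-1)/3\rceil,\lfloor2(p-1)/3\rfloor\bigr].
\]
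Then $J+J-J\subseteq[0,p-1]$ and $|J|\ge p/4$. By averaging, we may translate
the set $A$ of Lemma~\ref{lem:local} so that $W=A\cap J^m$ has at least
$4^{-m}|A|$ elements. Let $R=\Z_M\setminus W$. We color $\Z_M$ with three
disjoint palettes.

{\bf Case 1:} The residue has a digit outside $J$. Its color is the position
and value of the lowest such digit. If $x,y,z$ share this color, then no carry
reaches that position. So $x+y-z$ has the same digit there, and lies in $R$.

{\bf Case 2:} The residue is in $J^m\setminus A$. Its color is one of the
affine subspaces of Lemma~\ref{lem:local} that contains it. For a
monochromatic triple, there are no carries. So $x+y-z$ lies in the same affine
subspace, and hence in $R$.

{\bf Case 3:} The residue is in $W$. All these residues get one color. Again
there are no carries, and the Sidon property gives $x+y-z\in R$ unless
$z\in\{x,y\}$.

This is a template with $O(d)=O(\log t)$ colors. By Lemma~\ref{lem:lift},
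\[
H_q(t)\ge|W|/M\ge M^{-\frac12-\frac5{4e+6}-\log_p4}.
\]
Since $M\le p^{4e+6}t$, this exceeds $t^{-1/2-\eps}$ for large $t$.
\end{IEEEproof}

\begin{corollary}\label{cor:jump}
Let $t\to\infty$. If $q=o(\log t/\log\log t)$, then $H_q(t)=t^{-1+o(1)}$. If
$q/\log t\to\infty$ and $q=t^{o(1)}$, then $H_q(t)=t^{-1/2+o(1)}$.
\end{corollary}

\begin{IEEEproof}
In the first case, $2^q(q-1)!=t^{o(1)}$. Use Corollary~\ref{cor:upper} and
$H_q(t)\ge H_2(t)$. In the second case, use Proposition~\ref{prop:sidon} and
Theorem~\ref{thm:log}.
\end{IEEEproof}

\subsection{Codes of Rate Approaching One}

\noindent
By Proposition~\ref{prop:sidon}, a rate bounded away from zero requires
$\Omega(\sqrt t)$ phases. Our last theorem shows that a fractional power of
$t$ is also sufficient, even for the largest possible rate.

\begin{theorem}\label{thm:one}
Fix $\eps>0$. If $t\to\infty$ and $q\ge t^{3/4+\eps}$, then $H_q(t)\to1$.
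\end{theorem}

We will construct a potential $\Phi$ on $\Z_M$ that is concentrated near its
mean. Mixing three residues of one color never lowers $\Phi$, and nontrivial
mixing of data residues raises it well beyond its typical fluctuation. The
few residues of high potential can then absorb all the ghost pulses. The
potential is a sum of many copies of one polynomial, which we describe first.

Fix an integer $h\ge3$, put $k=2h^3$, and let $p$ be a prime that is
sufficiently large in terms of $h$. A \emph{state} is a quadruple
$\alpha=(\xi,V,u,s)$, where $\xi,s\in\Z^k$, $u\in\Z^{2k}$, and $V$ is a
$2k\times k$ integer matrix. Define
\[
\phi(\alpha)=\|u+V\xi\|^2+2\langle\xi,s\rangle .
\]
The \emph{label} of $\alpha$ is the pair $(\lambda,\mu)$ given by
\[
\lambda=u+V\xi,\qquad \mu=s+V^{\mathsf T}\lambda .
\]
For three states, let
\begin{multline*}
\omega(\alpha_1,\alpha_2,\alpha_3)=(V_1-V_3)(\xi_2-\xi_3)\\
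+(V_2-V_3)(\xi_1-\xi_3).
\end{multline*}
Call the triple \emph{flat} if its states have the same label and $\omega=0$.
Let $\Omega$ be the set of states in which the entries of $V$ lie in $[0,p-1]$
and all other entries lie in $[0,p^h-1]$.

\begin{lemma}\label{lem:gadget}
With $\gamma=p^{-4kh+2k}$, the following properties hold.
\begin{itemize}
\item[\bf P1.] If $\alpha_1,\alpha_2,\alpha_3$ have the same label, then
\[
\phi(\alpha_1{+}\alpha_2{-}\alpha_3)
=\phi(\alpha_1)+\phi(\alpha_2)-\phi(\alpha_3)+\|\omega\|^2 .
\]
\item[\bf P2.] At most $p^{3k(h+3)}$ labels occur on $\Omega$.
\item[\bf P3.] Let $\alpha_1,\alpha_2,\alpha_3$ be independent and uniform on
$\Omega$. Then $(\alpha_1,\alpha_1,\alpha_3)$ is flat with probability at most
$\gamma$, and $(\alpha_1,\alpha_2,\alpha_3)$ is flat with probability at most
$\gamma^2$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
For {\bf P1}, let $(\lambda,\mu)$ be the common label. The affine equation
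$s+V^{\mathsf T}\lambda=\mu$ holds at the three states, and hence at
$\alpha_1+\alpha_2-\alpha_3$. Wherever it holds, we have
\[
\phi=\|u+V\xi-\lambda\|^2+2\langle\lambda,u\rangle
+2\langle\xi,\mu\rangle-\|\lambda\|^2 .
\]
The last three terms form an affine function of the state. The vector
$u+V\xi-\lambda$ is zero at each $\alpha_i$, and it equals $\omega$ at
$\alpha_1+\alpha_2-\alpha_3$. This proves {\bf P1}.

On $\Omega$, the entries of $\lambda$ are nonnegative and less than
$kp^{h+1}$. Those of $\mu$ are nonnegative and less than $2k^2p^{h+2}$. There
are $3k$ entries in all, so {\bf P2} holds once $p\ge2k^2$.

For {\bf P3}, observe that a real subspace of dimension $a$ contains at most
$y^a$ points of an integer box with $y$ points on each side. Indeed, some $a$
coordinates determine the rest. Condition on $\alpha_3$, and consider the
$2k\times2k$ matrix
\[
E=[\,V_1-V_3\mid V_2-V_3\,].
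\]
Put $c=2h^2$, so that $c^2=2kh$ and $ch=k$. If $E$ has rank at most $2k-c$,
then some $c$ of its columns lie in the span of the others. The columns are
independent and uniform on boxes of side $p$. So this event has probability at
most
\[
\tbinom{2k}{c}p^{-c^2}\le4^kp^{-2kh}.
\]
Otherwise, $E$ has rank greater than $2k-c$, and $V_1-V_3$ has rank greater
than $k-c$. Apply the observation to $\xi_1$ and $\xi_2$, which are uniform on
boxes of side $p^h$. Including the event of low rank, we obtain
\begin{align*}
\Pr\{\omega(\alpha_1,\alpha_2,\alpha_3)=0\}&\le(4^k+1)\,p^{-2kh+k},\\
\Pr\{\omega(\alpha_1,\alpha_1,\alpha_3)=0\}&\le(4^k+1)\,p^{-kh+k}.
\end{align*}
These events do not involve $u_i$ or $s_i$. For $i=1,2$, once $\xi_i$ and
$V_i$ are given, at most one of the $p^{3kh}$ choices of $(u_i,s_i)$ gives
$\alpha_i$ the label of $\alpha_3$. The two probabilities of flatness are thus
at most the bounds above multiplied by $p^{-6kh}$ and $p^{-3kh}$,
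respectively. Since $4^k+1\le p^k$, property {\bf P3} follows.
\end{IEEEproof}

To control carries, we partition each digit range $[0,b-1]$ into $O(\log b)$
intervals $J$, called \emph{cells}, that satisfy $J+J-J\subseteq[0,b-1]$. On
the lower half of the range, use $\{0\}$ and the intersections with the
intervals $[2^i,2^{i+1}-1]$. On the upper half, use their mirror images.

Writing all entries in base $p$ identifies $\Omega$ with $\F_p^\nu$, where
$\nu=2k^2+4kh$. If corresponding digits of three states lie in the same
cells, then $\alpha_1+\alpha_2-\alpha_3$ is the same state whether it is
computed in $\F_p^\nu$ or over the integers.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:one}]
Keep $h$ and $p$ fixed, and let $t\to\infty$. Put
$b=\lfloor\sqrt{p/2}\rfloor$, and let $M=b^d$ be the least power of $b$ that
exceeds $t$. For $x\in\Z_M$, let $\mathbf x\in[0,b-1]^d$ be its digit vector.
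Set
\[
N=\Bigl\lceil\frac{\log_pM}{4k(h-2)}\Bigr\rceil .
\]
Choose affine maps $\psi_1,\dots,\psi_N:\F_p^d\to\F_p^\nu=\Omega$ uniformly
and independently at random, and define
\[
\Phi(x)=\sum_{j=1}^N\phi\bigl(\psi_j(\mathbf x)\bigr).
\]
The \emph{color} of $x$ records the following data:
\begin{itemize}
\item the cells of the digits of $\mathbf x$, and the integer
$\|\mathbf x\|^2$;
\item for each $j$, the label of $\psi_j(\mathbf x)$ and the cells of its
digits;
\item the integer $\Phi(x)$.
\end{itemize}
If $x,y,z$ have the same color, then $x+y-z$ has digit vector
$\mathbf x+\mathbf y-\mathbf z$. Its $j$-th state is therefore
$\psi_j(\mathbf x)+\psi_j(\mathbf y)-\psi_j(\mathbf z)$, computed over the
integers. By {\bf P1},
\begin{equation}\label{eq:jump}
\Phi(x+y-z)=\Phi(z)+\sum_{j=1}^N\|\omega_j\|^2,
\end{equation}
where
$\omega_j=\omega(\psi_j(\mathbf x),\psi_j(\mathbf y),\psi_j(\mathbf z))$.

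Call $z$ \emph{spoiled} if there are $x,y\ne z$ of the same color as $z$ such
that at most $N/h$ of the vectors $\omega_j$ are nonzero. Let $\bar\phi$ be
the mean of $\phi$ on $\Omega$, and put
\begin{align*}
R&=\{z:\Phi(z)>N\bar\phi+N^{2/3}\},\\
W&=\{z\text{ not spoiled}:|\Phi(z)-N\bar\phi|\le N^{2/3}\}.
\end{align*}

{\bf Claim 1:} For large $t$, this is a template. The color determines
$\Phi$, so a monochromatic triple in $R\cup W$ lies wholly in $R$ or wholly in
$W$. In the first case, $x+y-z\in R$ by~\eqref{eq:jump}. In the second case,
suppose that $z\notin\{x,y\}$. Then more than $N/h$ of the integer vectors
$\omega_j$ are nonzero. Since $N/h\ge2N^{2/3}$ for large $t$,
equation~\eqref{eq:jump} again gives $x+y-z\in R$.

{\bf Claim 2:} The expected size of $W$ is $(1-o(1))M$. Fix $z$. The variable
$\Phi(z)$ is a sum of $N$ independent bounded variables with mean $\bar\phi$.
By Chebyshev's inequality, it is within $N^{2/3}$ of $N\bar\phi$ with
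probability $1-O(N^{-1/3})$.

It remains to bound the probability that $z$ is spoiled. If $x,y$ spoil $z$,
then $(\psi_j(\mathbf x),\psi_j(\mathbf y),\psi_j(\mathbf z))$ is flat for at
least $(1-1/h)N$ indices $j$. For fixed $x$ and $y$, these events are
independent over $j$.

If $x=y\ne z$, then $\psi_j(\mathbf x)$ and $\psi_j(\mathbf z)$ are
independent and uniform. By {\bf P3} and the union bound, such pairs spoil $z$
with probability at most
\[
\eta=M\,2^N\gamma^{(1-1/h)N}\le M\,p^{-(4kh-7k)N}\le p^{-kN}.
\]

If $x,y,z$ are distinct, we need only consider digit vectors of equal norm.
These are not collinear, so the matrix with rows $\mathbf x-\mathbf z$ and
$\mathbf y-\mathbf z$ has a nonzero $2\times2$ minor. Its absolute value is at
most $2(b-1)^2<p$. The three vectors are therefore affinely independent over
$\F_p$, and their images under $\psi_j$ are independent and uniform. By {\bf
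P3}, such pairs spoil $z$ with probability at most
\[
M^2\,2^N\gamma^{2(1-1/h)N}\le\eta^2 .
\]
Since $\eta\to0$, the claim follows.

{\bf Claim 3:} The number of colors is $O(M^\beta\log^2M)$, where
\[
\beta=\frac1h+\frac{3(h+4)}{4(h-2)} .
\]
For large $p$, the cells of $\mathbf x$ can be chosen in at most
$(O(\log b))^d\le M^{1/h}$ ways. The cells of one state can be chosen in at
most $(O(\log p))^\nu\le p^{3k}$ ways. By {\bf P2}, the labels and cells of
all $N$ states account for at most $p^{3k(h+4)N}=O(M^{\beta-1/h})$
possibilities. Each of $\|\mathbf x\|^2$ and $\Phi(x)$ takes $O(\log M)$
values. This proves the claim.

Choose $h$ at the outset so that $\beta<3/4+\eps$. Since $M\le bt$, the
template has fewer than $t^{3/4+\eps}-1$ colors for large $t$. By Claim 2,
some choice of the maps $\psi_j$ gives $|W|/M=1-o(1)$. As $M>t$,
Lemma~\ref{lem:lift} completes the proof.
\end{IEEEproof}

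Once a template with $M>t$ has been found, encoding and decoding are
immediate. The data bits are written, unchanged, into the slots with residues
in $W$. The other slots and all the phases follow a fixed periodic pattern.

\section{Summary}

\noindent
We have determined the order of the ghost-pulse capacity for every fixed
number of phases, and its precise asymptotics for two phases. We have also
determined its exponent for all subpolynomial numbers of phases outside a
narrow range near $\log t$. A fixed number of phases cannot change the decay
$(\log t)/t$, although the gain is at least exponential in that number.
Logarithmically many phases bring the exponent arbitrarily close to $-1/2$,
and $t^{3/4+\eps}$ phases remove the rate loss in the limit.

Two quantitative questions remain open. The first is whether the constant
in~\eqref{eq:intro1} grows exponentially or faster. The second is the least
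exponent $\theta$ for which $t^{\theta+o(1)}$ phases give a rate bounded away
from zero. Our results place it between $1/2$ and $3/4$, but do not determine
it.

\end{document}
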